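\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pp}{\mathcal{P}}
\newcommand{\hh}{\mathcal{H}}

\title{Tverberg partitions with hidden coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We ask for $m$ partitions of a large point set into $r$ parts such that every subset of density at least $\varepsilon$ inherits a Tverberg partition from one of them. The partitions must be chosen while $d$ of the coordinates of the points are still unknown. We show that this is possible exactly when $\varepsilon > \mathbb{P}[\operatorname{Bin}(m,1/r)\le d]$, whatever the number of known coordinates. The threshold is the same for arbitrary continuous maps, for every $r$. The case $d=0$ answers Sober\'on's question of whether his theorem on Tverberg partitions as weak $\varepsilon$-nets has a topological version. We also determine the exact number of partitions in his colorful variant.
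\end{abstract}

\section{Introduction}

We begin with Tverberg's theorem and with a robust form of it due to Sober\'on.

\begin{theorem}[Tverberg 1966, \cite{Tv}]\label{thm-tverberg}
Any $(r-1)(k+1)+1$ points in $\rr^k$ can be split into $r$ parts whose convex hulls have a common point.
\end{theorem}

Such a split is a \textit{Tverberg partition}. All our partitions have parts labeled by $[r]=\{1,\ldots,r\}$, and parts may be empty. If $\pp=(A_1,\ldots,A_r)$ is a partition of $X$ and $Y\subset X$, we write $\pp(Y)=(A_1\cap Y,\ldots,A_r\cap Y)$.

\begin{theorem}[Sober\'on, \cite{Sob}]\label{thm-soberon}
Let $\varepsilon>(1-1/r)^m$. Every large enough finite set $X\subset\rr^k$ has partitions $\pp_1,\ldots,\pp_m$ into $r$ parts such that, whenever $Y\subset X$ and $|Y|\ge\varepsilon|X|$, some $\pp_i(Y)$ is a Tverberg partition. The condition on $\varepsilon$ is necessary.
\end{theorem}

These partitions play the role of a weak $\varepsilon$-net \cite{ABFK}: a bounded number of objects serves all dense subsets at once. The optimal size of weak $\varepsilon$-nets themselves is the main open problem of the subject. See \cite{Ru1,Ru2} for upper bounds and \cite{BBZ} for polynomially superlinear lower bounds. We make no progress on that problem. Our results concern partitions, for which we obtain exact answers.

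Sober\'on asked whether Theorem \ref{thm-soberon} extends to continuous maps \cite{Sob}. There is a second question. His partitions are random, and their number does not depend on the dimension. How much do we need to know about the points in order to choose them? We answer both questions with one theorem.

For a finite set $X$, let $\Delta_X$ be the simplex with vertex set $X$, and let $\Delta_A$ be the face spanned by $A\subset X$. Given a map $f$ defined on $\Delta_X$, we say that a partition $(A_1,\ldots,A_r)$ of a subset of $X$ is \textit{Tverberg for $f$} if
\[
f(\Delta_{A_1})\cap\dots\cap f(\Delta_{A_r})\neq\emptyset .
\]
Point sets correspond to affine maps. We consider maps $f=(g,h):\Delta_X\to\rr^k\times\rr^d$. The map $g$ is known when we choose the partitions. The map $h$ is hidden: an adversary chooses it, together with $Y$, after seeing the partitions. Either of $k,d$ may be zero. Put
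\[
\beta(m,r,d)=\mathbb{P}[\operatorname{Bin}(m,1/r)\le d]=\frac{1}{r^m}\sum_{j=0}^{d}\binom{m}{j}(r-1)^{m-j}.
\]

\begin{theorem}\label{thm-main}
Let $r\ge2$, $m\ge1$ and $k,d\ge0$ be integers, and let $0<\varepsilon\le1$.
\begin{enumerate}
\item[(a)] Suppose that $\varepsilon>\beta(m,r,d)$ and that $|X|$ is large enough in terms of $\varepsilon,m,r,k,d$. For every continuous $g:\Delta_X\to\rr^k$ there are partitions $\pp_1,\ldots,\pp_m$ of $X$ into $r$ parts with the following property. For every continuous $h:\Delta_X\to\rr^d$ and every $Y\subset X$ with $|Y|\ge\varepsilon|X|$, some $\pp_i(Y)$ is Tverberg for $(g,h)$.
\item[(b)] If $\varepsilon\le\beta(m,r,d)$, such partitions do not exist for any $X$ and any $g$, even if $h$ is required to be affine.
\end{enumerate}
\end{theorem}

So the least number $m(\varepsilon,r,d)$ of partitions depends on the hidden dimension and not on the known one. We have $m(1,r,d)=d+1$. For fixed $r,d$ and $\varepsilon\to0$,
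\[
m(\varepsilon,r,d)=\frac{\ln(1/\varepsilon)+d\ln\ln(1/\varepsilon)}{\ln\left(r/(r-1)\right)}+O(1).
\]

Since $\beta(m,r,0)=(1-1/r)^m$, the case $d=0$ is the topological version of Theorem \ref{thm-soberon}. It holds for all $r$, although the topological version of Theorem \ref{thm-tverberg} fails when $r$ is not a prime power \cite{Fr,MW}. In this case it is enough that $|X|$ be of order $m(k+1)r^2(\varepsilon-(1-1/r)^m)^{-2}$, up to logarithmic factors. The estimate given in \cite{Sob} for affine maps has $r^3$ in place of $r^2$.

In the opposite case $k=0$, one family of partitions works for all point sets and all continuous maps. Here an optimal family is explicit. The $i$-th \textit{coordinate partition} of a set of words $Y\subset[r]^m$ sorts the words by their $i$-th letter.

\begin{theorem}\label{thm-cube}
Let $r\ge 2$ and let $Y\subset[r]^m$ satisfy
\[
|Y|>\sum_{j=0}^{d}\binom{m}{j}(r-1)^{m-j}.
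\]
For every continuous $h:\Delta_Y\to\rr^d$, one of the $m$ coordinate partitions of $Y$ is Tverberg for $h$. The bound is sharp for all $m,r,d$, already for affine maps.
\end{theorem}

The closest earlier work concerns Tverberg's theorem with tolerance, which is the case $m=1$, $d=0$ of Theorem \ref{thm-main}. For affine maps this case was proved by Garc\'ia-Col\'in, Raggi and Rold\'an-Pensado \cite{GRR}, and the error term was improved in \cite{SobRobust,LS}. For continuous maps it was proved recently in \cite{Top}, with a sharp error term that our argument does not recover. For affine $h$ and $m=d+1$, Theorem \ref{thm-cube} follows from Lov\'asz's colorful Helly theorem \cite{Ba}. Helly-type theorems for continuous images of convex sets are studied by Holmsen and Hubard \cite{HH}.

We keep the random partitions and the union bound of \cite{SobRobust,Sob}. Those papers take the union bound over a small family of half-spaces. We have no such family, because $g$ is not affine and $h$ may depend on the partitions. We use a cup product on a torus to show that bad labelings cannot shatter a large set. It follows that every bad labeling avoids one member of a short list, and this list depends on $g$ alone. Section \ref{sec-prelim} contains the tools, section \ref{sec-proof} the proofs, and section \ref{sec-colorful} the colorful version.

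\section{Preliminaries}\label{sec-prelim}

\subsection{A covering argument on the torus}

We use the following standard fact from Lusternik--Schnirelmann theory. If open sets $O_1,\ldots,O_n$ cover a space, and each cohomology class $\alpha_i$ restricts to zero on $O_i$, then $\alpha_1\smile\dots\smile\alpha_n=0$. The idea of applying it to the fibers of a map is well known; see Gromov \cite{Gr} and Karasev \cite{Ka} for arguments of this kind.

\begin{lemma}\label{lem-torus}
Let $I=\{0,\ldots,k\}\times\{0,\ldots,d\}$ and $W=[r]^I$, and let $g:\Delta_W\to\rr^k$ be continuous. There is an index $a\in\{0,\ldots,k\}$ such that, for every continuous $h:\Delta_W\to\rr^d$, one of the coordinate partitions of $W$ indexed by $(a,0),\ldots,(a,d)$ is Tverberg for $(g,h)$.
\end{lemma}

\begin{proof}
Suppose that for each $a$ there is a map $h_a$ for which the conclusion fails.

On the circle $C=\rr/r\zz$, define $\lambda_c(t)=\max\{0,1-\operatorname{dist}(t,c)\}$ for $c\in[r]$. These functions add up to $1$. So we can map the torus $T=C^I$ to $\Delta_W$ by
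\[
\psi(t)=\sum_{w\in W}\Big(\prod_{i\in I}\lambda_{w_i}(t_i)\Big)\,w .
\]
The map $\psi$ sends the subtorus $T_{i,c}=\{t:t_i=c\}$ into the face spanned by $\{w:w_i=c\}$. Let $F_a=(g\circ\psi,\,h_a\circ\psi)$. By assumption, for each $i=(a,b)$ the compact sets $F_a(T_{i,1}),\ldots,F_a(T_{i,r})$ have no common point. By compactness there is an $\eta>0$ such that, for each $i$, no set of diameter at most $\eta$ meets all $r$ of them.

Fix a small $s>0$. For $0\le a\le k$, let $U_a$ be the set of points of $\rr^k$ with no coordinate in $s\,(a/(k+1)+\zz)$. It is a disjoint union of open cubes of side $s$. Each coordinate of a point rules out at most one value of $a$, so $U_0,\ldots,U_k$ cover $\rr^k$. Define a cover $V_0,\ldots,V_d$ of $\rr^d$ in the same way. Choose $s$ so that the components of every $U_a\times V_b$ have diameter at most $\eta$. For $i=(a,b)$, put
\[
O_i=F_a^{-1}(U_a\times V_b).
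\]
These open sets cover $T$. Indeed, given $t$, first choose $a$ with $g(\psi(t))\in U_a$, and then choose $b$ with $h_a(\psi(t))\in V_b$.

Let $\alpha_i\in H^1(T;\zz)$ be the pullback of a generator of $H^1(C;\zz)$ under the $i$-th projection. The set $O_i$ is the disjoint union of the open preimages of the components of $U_a\times V_b$. Each of these preimages misses some $T_{i,c}$, so its $i$-th projection lies in the contractible set $C\setminus\{c\}$. Hence $\alpha_i$ restricts to zero on $O_i$, and the product of all the $\alpha_i$ vanishes. But this product generates the top cohomology of $T$, a contradiction.
\end{proof}

\subsection{Shattering}

Let $Q$ be an alphabet of $q\ge2$ letters. A \textit{partial labeling} of a finite set $X$ is a function from a subset of $X$ to $Q$. A family $\hh$ of partial labelings \textit{shatters} $S\subset X$ if every function $S\to Q$ is a restriction of a member of $\hh$. Subsets of shattered sets are shattered. Define
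\[
\mu(\hh)=\sum_{S\text{ shattered by }\hh}(q-1)^{-|S|}.
\]
A nonempty family shatters the empty set, so it has $\mu(\hh)\ge1$. For $x\in X$ and $c\in Q$, let $\hh_{x,c}$ consist of the members of $\hh$ that are defined at $x$ and take the value $c$ there. Then
\begin{equation}\label{eq-split}
\sum_{c\in Q}\mu(\hh_{x,c})\le(q-1)\,\mu(\hh).
\end{equation}
To see this, take a set $S$ shattered by some $\hh_{x,c}$. Then $x\notin S$, and $\hh$ shatters $S$. If at most $q-1$ of the families $\hh_{x,c}$ shatter $S$, the term of $S$ on the right covers its contribution to the left. If all $q$ of them do, then $\hh$ also shatters $S\cup\{x\}$, and the terms of $S$ and $S\cup\{x\}$ on the right add up to $q(q-1)^{-|S|}$.

We need two consequences of \eqref{eq-split}. The first is known. The second adapts to $q$ letters an argument of Alon, Hanneke, Holzman and Moran \cite{AHHM}.

\begin{lemma}[Karpovsky, Milman \cite{KM}; Steele \cite{St}]\label{lem-count}
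If $B\subset[r]^m$ shatters no set of $d+1$ coordinates, then $|B|\le\beta(m,r,d)\,r^m$.
\end{lemma}

\begin{proof}
Apply \eqref{eq-split} to each of the $m$ coordinates in turn. This gives $|B|\le(r-1)^m\mu(B)$. By hypothesis, $\mu(B)\le\sum_{j\le d}\binom mj(r-1)^{-j}$.
\end{proof}

We say that a partial labeling $u$ \textit{avoids} a function $\varphi:X\to Q$ if $u(x)\ne\varphi(x)$ wherever $u$ is defined.

\begin{lemma}\label{lem-list}
Let $|X|=N$, and suppose that $\hh$ shatters no set of size $D$. There is a family $\Phi$ of functions $X\to Q$, with
\[
|\Phi|\le\exp\left(qD\ln^2(N+1)\right),
\]
such that every member of $\hh$ avoids some member of $\Phi$.
\end{lemma}

\begin{proof}
Fix orders on $X$ and on $Q$. Given $u\in\hh$, start with $\mathcal G=\hh$ and go through $X$ in order. At $x$, let $c(x)$ be the first letter $c$ that minimizes $\mu(\mathcal G_{x,c})$. If $u$ is defined at $x$ and $u(x)=c(x)$, mark $x$ and replace $\mathcal G$ by $\mathcal G_{x,c(x)}$. Otherwise leave $\mathcal G$ unchanged.

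At the start, $\mu(\mathcal G)\le(N+1)^D$. By \eqref{eq-split}, each mark multiplies $\mu(\mathcal G)$ by at most $1-1/q$. Since $u$ stays in $\mathcal G$, we always have $\mu(\mathcal G)\ge1$. So there are at most $qD\ln(N+1)$ marks.

Let $\varphi(x)=c(x)$ if $x$ is not marked. If $x$ is marked, let $\varphi(x)$ be the first letter other than $c(x)$. Then $u$ avoids $\varphi$. The set of marked elements determines the whole process, and so it determines $\varphi$. There are at most $(N+1)^{qD\ln(N+1)}$ such sets.
\end{proof}

\subsection{A tail bound}

We use Hoeffding's inequality \cite{Ho} in the following form. Consider $N$ independent events, each of probability at most $\beta$, and let $\delta>0$. The probability that at least $(\beta+\delta)N$ of them occur is at most $e^{-2\delta^2N}$.

\section{Proof of Theorems \ref{thm-main} and \ref{thm-cube}}\label{sec-proof}

Write $\beta=\beta(m,r,d)$ and $N=|X|$. A sequence of $m$ partitions of $X$ is the same as a function $w:X\to[r]^m$, where $w_i(x)$ is the part of $\pp_i$ that contains $x$. We start with the lower bounds.

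\begin{claim}\label{claim-example}
There is a set $B\subset[r]^m$ with $|B|=\beta r^m$ and an affine map $p:\Delta_B\to\rr^d$ for which no coordinate partition of $B$ is Tverberg.
\end{claim}

\begin{proof}
Read a word $v\in[r]^m$ from left to right while keeping a state in $\{1,2\}$, initially $1$. On reading the letter $1$ or $2$, set the state to that letter. Other letters leave the state unchanged. Let $B$ be the set of words in which the state changes at most $d$ times. At each position exactly one letter causes a change. So $\binom mj(r-1)^{m-j}$ words have exactly $j$ changes, and $|B|=\beta r^m$.

For $v\in B$, let $E(v)$ be the set of positions at which the state changes. Define $p(v)=(z_1,\ldots,z_d)$ by
\[
\prod_{e\in E(v)}\left(1-\frac{t}{e-1/2}\right)=1+z_1t+\dots+z_dt^d,
\]
and extend $p$ affinely. At $t=i$, this polynomial is positive if the state after position $i$ is $1$, and negative if it is $2$. Thus the affine function $z\mapsto1+z_1i+\dots+z_di^d$ is positive at $p(v)$ when $v_i=1$ and negative when $v_i=2$. The faces spanned by the first two parts of the $i$-th coordinate partition therefore have disjoint images.
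\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}(b)]
Let $w:X\to[r]^m$ describe the partitions, and identify $[r]^m$ with the group $(\zz/r\zz)^m$. For a uniformly random $s$ in this group, the set $Y=\{x:w(x)+s\in B\}$ has expected size $\beta N$. Fix $s$ with $|Y|\ge\beta N\ge\varepsilon N$. Let $h$ be the affine map with $h(x)=p(w(x)+s)$ for $x\in Y$ and $h(x)=0$ at the other vertices. Adding $s$ only renames the parts of each partition. By Claim \ref{claim-example}, no $\pp_i(Y)$ is Tverberg for $h$, and so none is Tverberg for $(g,h)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-cube}]
By Lemma \ref{lem-count}, $Y$ shatters a set $J$ of $d+1$ coordinates. For each word in $[r]^J$, choose one element of $Y$ that extends it. Apply Lemma \ref{lem-torus} with $k=0$ to the face spanned by the chosen elements. For some $i\in J$, their $i$-th coordinate partition is Tverberg for $h$, and it remains so when the other elements of $Y$ are added. Claim \ref{claim-example} shows that the bound is sharp.
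\end{proof}

We turn to Theorem \ref{thm-main}(a). Since $\beta<\varepsilon\le1$, we have $m\ge d+1$. Take the alphabet $Q=[r]^{d+1}$, of size $q=r^{d+1}$. A partial labeling $u:Y\to Q$ describes $d+1$ partitions of $Y$. Call $u$ \textit{bad} if there is a continuous $h:\Delta_X\to\rr^d$ such that none of these partitions is Tverberg for $(g,h)$. Let $\hh$ be the family of bad labelings. It is closed under restriction, and it is determined by $g$.

\begin{claim}\label{claim-shatter}
The family $\hh$ shatters no set of size $D=q^{k+1}$. If $g$ is affine, we may take $D=q(k+1)$. If $d=0$, we may take $D=2r(k+1)$.
\end{claim}

\begin{proof}
Let $S\subset X$ have size $D$. As $\hh$ is closed under restriction, it suffices to find one labeling $S\to Q$ that is not bad.

In the general case, identify $S$ with the set $W$ of Lemma \ref{lem-torus}. Let $a$ be the index that the lemma gives for the restriction of $g$ to $\Delta_S$. The labeling by the coordinates $(a,0),\ldots,(a,d)$ is not bad.

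If $g$ is affine, Theorem \ref{thm-tverberg} gives a partition $(S_v)_{v\in Q}$ of $S$ and points $y_v\in\Delta_{S_v}$ with the same image under $g$. Give the elements of $S_v$ the label $v$. Let $\iota:\Delta_Q\to\Delta_S$ be the affine map with $\iota(v)=y_v$. Then $g\circ\iota$ is constant. For any $h$, Lemma \ref{lem-torus} with $k=0$ gives a coordinate partition of $Q$ that is Tverberg for $h\circ\iota$. The corresponding partition of $S$ is Tverberg for $(g,h)$.

If $d=0$, we only need a partition of $S$ into $r$ parts that is Tverberg for $g$. Choose a prime $\ell$ with $r\le \ell<2r$. B\'ar\'any, Shlosman and Sz\H{u}cs \cite{BSS} proved that, for every continuous map to $\rr^k$ from a simplex with $(\ell-1)(k+1)+1$ vertices, some $\ell$ pairwise disjoint faces have images with a common point. Keep $r$ of these faces and distribute the remaining elements of $S$ among them.
\end{proof}

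\begin{proof}[Proof of Theorem \ref{thm-main}(a)]
Let $D$ be as in Claim \ref{claim-shatter}, and let $\Phi$ be the family that Lemma \ref{lem-list} gives for $\hh$. For a set $J\subset[m]$ of size $d+1$, we identify $[r]^J$ with $Q$ using the order of $J$. A \textit{scheme} $\sigma$ is a choice of one function $\varphi_J\in\Phi$ for each such $J$. Given a scheme and $x\in X$, put
\[
B_\sigma(x)=\{v\in[r]^m:\ v|_J\neq\varphi_J(x)\text{ for all }J\}.
\]
This set of words shatters no $J$. By Lemma \ref{lem-count}, it has at most $\beta r^m$ elements.

Choose the words $w(x)\in[r]^m$ uniformly and independently, and let $\delta=\varepsilon-\beta$. For a fixed scheme, the events $w(x)\in B_\sigma(x)$ are independent, and each has probability at most $\beta$. By Hoeffding's inequality, the probability that at least $\varepsilon N$ of them occur for some scheme is at most
\begin{equation}\label{eq-prob}
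\exp\left(\binom{m}{d+1}\,qD\ln^2(N+1)-2\delta^2N\right).
\end{equation}
For large $N$ this is less than $1$. So we can fix $w$ such that, for every scheme $\sigma$, fewer than $\varepsilon N$ elements $x$ satisfy $w(x)\in B_\sigma(x)$. Let $\pp_1,\ldots,\pp_m$ be the partitions described by $w$.

Now let $h$ and $Y$ be such that no $\pp_i(Y)$ is Tverberg for $(g,h)$. For each $J$, the labeling $x\mapsto w(x)|_J$ of $Y$ is bad, so it avoids some $\varphi_J\in\Phi$. These functions form a scheme $\sigma$ with $w(x)\in B_\sigma(x)$ for all $x\in Y$. Hence $|Y|<\varepsilon N$.
\end{proof}

The bound \eqref{eq-prob} shows that almost all choices of $m$ partitions work. For $d=0$, its exponent is $2m(k+1)r^2\ln^2(N+1)-2\delta^2N$, which gives the estimate stated in the introduction.

\section{A colorful version}\label{sec-colorful}

Let $X$ be the disjoint union of $n$ color classes $F_1,\ldots,F_n$ of size $r$. A partition of $X$ into $r$ parts is \textit{colorful} if each part has one element of each class. Let $\rho_r=\sum_{j=0}^r(-1)^j/j!$ be the proportion of permutations of $[r]$ with no fixed point.

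For affine maps, Sober\'on \cite{Sob} showed that $m$ colorful partitions serve all unions of at least $\varepsilon n$ classes when $\varepsilon>\rho_r^m$ and $n$ is large. He had conjectured that one partition is always enough. Sarkar and Sober\'on \cite{SS} later showed that, for one partition, the constant $\rho_r$ cannot be improved in high dimension. We extend the first result to continuous maps and the second to every $m$.

\begin{theorem}\label{thm-colorful}
Let $r\ge2$, $m\ge1$ and $k\ge 0$ be integers, and let $0<\varepsilon\le1$.
\begin{enumerate}
\item[(a)] Suppose that $\varepsilon>\rho_r^m$ and that $n$ is large enough in terms of $\varepsilon,m,r,k$. For every continuous $g:\Delta_X\to\rr^k$ there are colorful partitions $\pp_1,\ldots,\pp_m$ such that, whenever $Y$ is a union of at least $\varepsilon n$ classes, some $\pp_i(Y)$ is Tverberg for $g$.
\item[(b)] If $\varepsilon\le\rho_r^m$ and $k\ge r-1$, then for every $n$ there is an affine $g$ for which such partitions do not exist.
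\end{enumerate}
\end{theorem}

So for $k\ge r-1$ the least number of colorful partitions is exactly $\lfloor\ln\varepsilon/\ln\rho_r\rfloor+1$. The proof uses the following counting fact, a version of which appears in \cite{SobRobust}.

\begin{lemma}\label{lem-derangement}
Let $|F|=r$, and let $\varphi:F\to[r]$ be any function. A uniformly random bijection $F\to[r]$ avoids $\varphi$ with probability at most $\rho_r$.
\end{lemma}

\begin{proof}
Equality holds if $\varphi$ is a bijection. Otherwise $\varphi$ takes some value $c$ at least twice and omits some value $c'$. Choose $x$ with $\varphi(x)=c$, and obtain $\varphi'$ by changing the value at $x$ to $c'$. A bijection that avoids $\varphi$ but not $\varphi'$ sends $x$ to $c'$. Exchanging its values $c$ and $c'$ gives a bijection that avoids $\varphi'$ but not $\varphi$. This correspondence is injective, so at least as many bijections avoid $\varphi'$ as avoid $\varphi$. The image of $\varphi'$ is larger than that of $\varphi$, so repeating the step leads to a bijection.
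\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-colorful}]
We describe $m$ colorful partitions by bijections $\pi_{i,a}:F_a\to[r]$, for $i\in[m]$ and $a\in[n]$.

For (b), write $F_a=\{x_{a,1},\ldots,x_{a,r}\}$. Let $g$ be the affine map that sends each $x_{a,j}$ to the $j$-th vertex of a fixed $(r-1)$-simplex in $\rr^k$. Given the partitions, choose independent uniformly random permutations $\tau_1,\ldots,\tau_m$ of $[r]$. Keep the class $F_a$ if $\pi_{i,a}(x_{a,j})\ne\tau_i(j)$ for all $i,j$. Each class is kept with probability $\rho_r^m$, so some choice keeps at least $\varepsilon n$ classes. Let $Y$ be their union. The face spanned by part $c$ of $\pp_i(Y)$ is mapped into the facet opposite to the vertex $\tau_i^{-1}(c)$. The $r$ facets have no common point, so no $\pp_i(Y)$ is Tverberg for $g$.

For (a), let $\Phi$ be the family given by Claim \ref{claim-shatter} and Lemma \ref{lem-list} with $d=0$ and $N=rn$. Choose the bijections $\pi_{i,a}$ uniformly and independently. Given $\varphi_1,\ldots,\varphi_m\in\Phi$, say that $F_a$ \textit{survives} if $\pi_{i,a}$ avoids $\varphi_i$ for every $i$. The classes survive independently, and by Lemma \ref{lem-derangement} each does so with probability at most $\rho_r^m$. The probability that at least $\varepsilon n$ classes survive for some choice of $\varphi_1,\ldots,\varphi_m$ is therefore at most
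\[
\exp\left(2m(k+1)r^2\ln^2(rn+1)-2(\varepsilon-\rho_r^m)^2n\right).
\]
For large $n$ this is less than $1$, and we fix bijections for which the event does not occur.

Let $Y$ be a union of classes such that no $\pp_i(Y)$ is Tverberg for $g$. Each $\pp_i(Y)$ is then a bad labeling, so it avoids some $\varphi_i\in\Phi$. Every class in $Y$ survives for this choice. Hence $Y$ contains fewer than $\varepsilon n$ classes.
\end{proof}

\end{document}
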